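# On the Existence of Almost-Sharp Fronts and the Motion of their Spine for singular SQG

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the active scalar with velocity $u=\nabla^\perp\Lambda^{-1+\alpha}\theta$, $\alpha\in(0,1)$. Khor and Rodrigo proved that, as long as a solution remains an almost-sharp front of thickness $\delta$, its spine satisfies the sharp front equation weakly up to an error $O(\delta^{2-\alpha})$.

We show that the spine stays within $O(\delta^{2-\alpha})$ of the smooth sharp front itself, in a negative Sobolev norm. This holds for every energy-conserving weak solution with values in $[0,1]$, and the transition region need only be thin initially. We then construct almost-sharp fronts that follow any given smooth sharp front on its whole time interval. Their spine satisfies the sharp front equation pointwise, with an explicit correction of order $\delta^{2-\alpha}$. In particular, the exponent $2-\alpha$ is optimal.

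## 1. Introduction

This paper concerns the singular SQG equation on $\mathbb R^2$,
$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp K*\theta,\qquad K(x)=|x|^{-1-\alpha},\tag{1.1}
$$
with $\alpha\in(0,1)$. Up to a constant, $K*$ is the operator $\Lambda^{-1+\alpha}$, and $\alpha=0$ gives SQG.

A sharp front is a solution $\mathbf 1_{A(t)}$ whose boundary is a regular closed curve $z$. Local existence is due to Chae, Constantin, Córdoba, Gancedo and Wu [4]; see [15] for analytic curves. Gancedo and Patel [11] proved existence and uniqueness for $H^3$ curves, and Chen and Sun [5] recently reached $H^2$ for SQG. These uniqueness results compare one sharp front with another.

An almost-sharp front (ASF) is a family of $C^2$ solutions that pass from $0$ to $1$ within distance $O(\delta)$ of a curve, with $|\nabla\theta|\lesssim1/\delta$. Such a curve is called compatible. For SQG, these fronts were introduced by Córdoba, Fefferman and Rodrigo [6]. Fefferman, Luli and Rodrigo [7] singled out a compatible curve with better evolution, the spine. Fefferman and Rodrigo [8] constructed analytic ASFs for a time independent of $\delta$. For velocities less singular than SQG, Jeon and Zlatoš [13] developed a theory based on level sets, under a condition that degenerates as $\delta\to0$.

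For (1.1), the main theorem of Khor and Rodrigo [14, Theorem 7.3] says that the spine of an ASF solves the sharp front equation weakly, up to $O(\delta^{2-\alpha})$. It assumes that the solution remains an ASF. It does not compare the spine with an actual sharp front, and it does not decide whether the exponent is optimal. We know of no earlier construction, for $\alpha>0$, of ASFs along a general front for a time independent of $\delta$. As [14] observes, the equation in the transition region contains a nonlinear term of size $\delta^{-\alpha}$.

We address these points for an arbitrary smooth sharp front $z$ on an interval $[0,t_0]$.

First, let $\theta$ be any energy-conserving weak solution with $0\le\theta\le1$, whose initial transition region has thickness $\delta$ and spine $z(\cdot,0)$. Theorem 4.6 shows that for all $t\le t_0$,
$$
\Big|\int\Gamma\,(\theta(t)-\mathbf 1_{A(t)})\,dx\Big|\le C\delta^{2-\alpha}\|\Gamma\|_{C^4},
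$$
and that the spine is within $C\delta^{2-\alpha}$ of $z$ in $H^{-4}$. No thinness or regularity is assumed for $t>0$. The same argument shows that $\mathbf 1_A$ is the only such weak solution with its initial data. The bounds $0\le\theta\le1$ and the smoothness of $z$ are hypotheses that [14] does not make.

Second, for suitably prepared data, Theorem 6.1 produces ASFs along $z$ on all of $[0,t_0]$. Theorem 7.1 shows that their spine $S$ satisfies
$$
\partial_tS\cdot N_S=-\int_{\mathbb T}K(S-S_*)(\partial_sS_*-\partial_sS)\,ds_*\cdot N_S+c_m\Big(\frac\delta L\Big)^{2-\alpha}\frac{\partial_s\kappa}{L}+O(\delta^{2-\varepsilon})
$$
in every $C^n$ norm and for every $\varepsilon>0$. Here $L$ and $\kappa$ are the length and curvature of $z$, and $c_m>0$ is explicit. So the exponent $2-\alpha$ cannot be raised, either in [14] or in Theorem 4.6.

Several ideas come from elsewhere. The identity in Lemma 4.3 is a localised form of the calibration of nonlocal perimeters by Cabré [2] and Pagliari [16]. Pairing a relative energy with a weighted volume follows Fischer and Hensel [9]. Describing a smooth transition by its level curves is as in Castro, Córdoba and Gómez-Serrano [3]. Combining an accurate approximate solution with an energy of Arnold's type [1] is a strategy used by Grenier [12] and by Gallay and Šverák [10]. The commutator cancellation at top order is from [4].

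Section 2 fixes notation, and Section 3 treats the linearised sharp front equation. Section 4 deals with weak solutions. Approximate ASFs are built in Section 5 and corrected to exact ones in Section 6. Section 7 derives the equation of the spine. The Appendix contains an asymptotic lemma.

## 2. Notation

We write $\mathbb T=\mathbb R/\mathbb Z$ and $(a,b)^\perp=(-b,a)$. As in [14], a subscript $*$ means evaluation at the starred variables. Other variables in subscripts denote derivatives. We set
$$
C_\alpha=\int_{\mathbb R}(1+\sigma^2)^{-(1+\alpha)/2}\,d\sigma .
$$

For a family of functions depending on $\delta$, we write $g=\mathcal O(\delta^a)$ if for each $n$ there are $C_n,\delta_n>0$ with $\|g\|_{C^n}\le C_n\delta^a$ for $\delta\le\delta_n$. The norm includes time derivatives. The family is *negligible* if this holds for every $a$. The plain symbol $O(\cdot)$ says nothing about derivatives.

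A *test function* is a smooth function $\Gamma(x,t)$ that is bounded together with all its derivatives. We put
$$
\|\Gamma\|_\sharp=\sup_t\big(\|\Gamma\|_{C^3_x}+\|\Gamma_t\|_{C^1_x}\big),\qquad
K_\Gamma(x,x_*)=\nabla K(x-x_*)\cdot\big(\nabla^\perp\Gamma(x)-\nabla^\perp\Gamma(x_*)\big).
$$
The kernel $K_\Gamma$ is symmetric, and $|K_\Gamma|\le C\|\Gamma\|_{C^2}K(x-x_*)$. For a symmetric kernel $k$, let $H_k(\theta)=\frac12\iint k\,\theta\,\theta_*\,dx\,dx_*$. The energy is $H_K$.

## 3. The linearised equation for a sharp front

Let $Z(\cdot,\tau)$ be a smooth family of positively oriented simple closed curves bounding regions $B_\tau$. Let $x(\tau)$ be a smooth path that stays either on the curves or off them. Then
$$
\frac d{d\tau}(K*\mathbf 1_{B_\tau})(x)=\int_{\mathbb T}K(x-Z_*)\,(\dot x-\partial_\tau Z_*)\cdot\partial_sZ_*^\perp\,ds_* .\tag{3.1}
$$
For the kernel $(|x|^2+\varepsilon^2)^{-(1+\alpha)/2}$, this follows from the divergence theorem. We may let $\varepsilon\to0$, because the scalar product vanishes where $Z_*=x$.

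**Definition 3.1.** A *smooth sharp front* is a family $z\in C^\infty(\mathbb T\times[0,t_0])$ of positively oriented simple closed curves, bounding regions $A(t)$, such that $|z_s|=L(t)>0$ and
$$
z_t\cdot z_s^\perp=\Psi_s,\qquad\text{where }\Psi=(K*\mathbf 1_A)(z).\tag{3.2}
$$

By (3.1), this is the contour dynamics equation of [14, Proposition 3.3]. Every analytic simple closed curve launches such a front for some time [15].

From now on $z$ is fixed, and constants may depend on it and on $\alpha$. We write $T=z_s/L$ and $N=T^\perp$ (the inward normal), so that $T_s=L\kappa N$. Define the symmetric operator
$$
\mathcal Lg=\int_{\mathbb T}K(z-z_*)(g\,T\cdot T_*-g_*)\,ds_*+\frac{z_t\cdot T}{L}\,g .
$$

**Lemma 3.2.** *Given smooth $q$ and smooth data at any time $t_1\in[0,t_0]$, each of the equations*
$$
g_t=\partial_s\mathcal Lg+q,\qquad\qquad \gamma_t=\mathcal L\gamma_s\tag{3.3}
$$
*has a unique smooth solution on $[0,t_0]$. Each $C^n$ norm of $g$ is controlled linearly by finitely many derivatives of $q$ and the data. Moreover, $\sup_t(\|\gamma\|_{H^4}+\|\gamma_t\|_{H^2})\le C\|\gamma(t_1)\|_{H^4}$.*

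*Proof.* Put $\sigma=s_*-s$ and $\operatorname{Sin}\sigma=\sin(\pi\sigma)/\pi$. Since $z_s\cdot z_{ss}=0$, the smooth positive function $|z-z_*|^2/\operatorname{Sin}^2\sigma$ equals $L^2+O(\sigma^2)$. Hence
$$
K(z-z_*)=L^{-1-\alpha}|\operatorname{Sin}\sigma|^{-1-\alpha}+|\operatorname{Sin}\sigma|^{1-\alpha}k(s,\sigma,t)
$$
with $k$ smooth. So $\mathcal L$ is a sum of three terms: a real even Fourier multiplier of order $\alpha$, multiplication by a smooth function, and an integral operator with kernel $-|\operatorname{Sin}\sigma|^{1-\alpha}k$. The last maps $H^n$ to $H^{n+1}$, since the $\sigma$-derivative of its kernel is integrable.

Thus both equations consist of a skew-adjoint multiplier, a smooth transport term, and an operator bounded on every $H^n$. The usual $H^n$ energy estimates and Galerkin approximation apply in both time directions. Time derivatives are estimated from the equations. ∎

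**Lemma 3.3.** *Let $\Gamma$ be a test function with trace $\gamma=\Gamma(z,t)$. At $x=z(s,t)$,*
$$
\Gamma_t-\int_AK_\Gamma(x,x_*)\,dx_*=\gamma_t-\mathcal L\gamma_s .
$$
*Moreover, $\Psi_t=\mathcal L\Psi_s$.*

*Proof.* Let $V=z_t\cdot N=\Psi_s/L=\int K(z-z_*)\,T\cdot\partial_sz_*^\perp\,ds_*$. For a vector field $\xi=(a/L)N+a'T$ along $z$,
$$
\int K(z-z_*)(\xi-\xi_*)\cdot\partial_sz_*^\perp\,ds_*=\int K(z-z_*)(a\,T\cdot T_*-a_*)\,ds_*+a'V .
$$
First take $\xi=\nabla^\perp\Gamma(z)$, so that $a=\gamma_s$ and $a'=-\partial_N\Gamma$. Applying (3.1) to the area-preserving flow of $\nabla^\perp\Gamma$ shows that the left side is $\int_AK_\Gamma\,dx_*$. The first claim follows, because $\gamma_t=\Gamma_t+V\partial_N\Gamma+(z_t\cdot T)\gamma_s/L$.

Next take $\xi=z_t$, so that $a=\Psi_s$ and $a'=z_t\cdot T$. The left side is $\Psi_t$ by (3.1), and the right side is $\mathcal L\Psi_s$. ∎

## 4. Evolution of the spine of a weak solution

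**Definition 4.1.** An *admissible solution* is a measurable function $\theta$, bounded in $L^1(\mathbb R^2)$ on $[0,t_0]$, with $0\le\theta\le1$, such that for every $t$ and every test function $\Gamma$,
$$
\int\Gamma\theta\,dx\,\Big|_0^t=\int_0^t\Big(\int\Gamma_t\,\theta\,dx-H_{K_\Gamma}(\theta)\Big)dt',\qquad H_K(\theta(t))\ge H_K(\theta(0)).\tag{4.1}
$$

The first condition is the usual symmetrised weak form of (1.1). By dominated convergence, it is enough to check it for compactly supported $\Gamma$. It implies that $\int\theta$ is constant.

**Remark 4.2.** Compactly supported $C^2$ solutions with values in $[0,1]$ are admissible.

So is $\mathbf 1_A$. If $\partial A$ moves with velocity $\xi$, then $H_K(\mathbf 1_A)$ changes at the rate $-\int\Psi\,\xi\cdot z_s^\perp\,ds$. For $\xi=z_t$ this rate vanishes. For $\xi=\nabla^\perp\Gamma$ it gives $H_{K_\Gamma}(\mathbf 1_A)=\int\gamma\Psi_s\,ds$, and the weak form follows from (3.2).

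An admissible solution exists for every compactly supported datum with values in $[0,1]$. Indeed, solve (1.1) with the kernel $(|x|^2+\varepsilon^2)^{-(1+\alpha)/2}$, which conserves the regularised energy and $\int|x|^2\theta$. By Arzelà–Ascoli, a subsequence converges weak-$*$ at every time. The quadratic terms in (4.1) pass to the limit, since their kernels converge in $L^1_{\rm loc}(\mathbb R^4)$ and the second moment controls the tails.

### 4.1. A relative energy

Choose $r_0>0$ so that $z+rN$, $|r|\le5r_0$, gives tubular coordinates at all times. Let $d$ be a test function that equals $r$ for $|r|\le4r_0$, is at least $4r_0$ in the rest of $A$, and is at most $-4r_0$ elsewhere.

Take two smooth cut-offs with values in $[0,1]$. The first, $\zeta(x,t)$, equals $1$ where $|d|\le2r_0$ and $0$ where $|d|\ge3r_0$. The second, $\varphi(x)$, is radial, equals $1$ near the origin, and is supported in $|x|<r_0$. Set
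$$
\omega(x,x_*)=\tfrac12\varphi(x-x_*)\big[1+\zeta\zeta_*\operatorname{sgn}(d_*-d)\big]\ge0 .
$$
Then $\omega(x,x_*)+\omega(x_*,x)=\varphi(x-x_*)$, and $\omega=0$ when $x\in A$ and $x_*\notin A$.

For an admissible $\theta$, and for $k=K$ or $k=K_\Gamma$, define
$$
w=\theta-\mathbf 1_A,\qquad M=-\int d\,w\,dx=\int|d||w|\,dx,\qquad E_k=\iint\omega\,k\,\theta\,(1-\theta_*)\,dx\,dx_* .
$$
Since $0\le\theta\le1$,
$$
E_K\ge0,\qquad|E_{K_\Gamma}|\le C\|\Gamma\|_{C^2}E_K,\qquad\|w\|_{L^1}^2\le CM.\tag{4.2}
$$
For the last bound, use $\|w\|_{L^1}\le Cr+M/r$ with $r=M^{1/2}$ if $M\le r_0^2$, and conservation of mass otherwise. Constants in this section may depend on an upper bound for $\int\theta$.

**Lemma 4.3.** *Let*
$$
\chi_k(x)=\int\omega\,k\,dx_*+\int_A(1-\varphi(x-x_*))\,k\,dx_* .
$$
*Then $\chi_k$ is a test function, $\chi_k=\int_Ak\,dx_*$ on $\partial A$, and $\|\chi_{K_\Gamma}\|_{C^1}\le C\|\Gamma\|_{C^3}$. Moreover,*
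$$
H_k(\theta)-H_k(\mathbf 1_A)=\int\chi_kw\,dx-E_k+H_{(1-\varphi)k}(w).\tag{4.3}
$$

*Proof.* By the symmetry of $k$,
$$
E_k=\int\theta\Big(\int\omega k\,dx_*\Big)dx-H_{\varphi k}(\theta).
$$
For $\theta=\mathbf 1_A$ the left side vanishes. Subtract the two identities, and expand the quadratic form $H_{(1-\varphi)k}$ about $\mathbf 1_A$. This gives (4.3). For $x\in\partial A$ we have $\omega=\varphi\,\mathbf 1_A(x_*)$ almost everywhere, which gives the boundary values.

It remains to check regularity. The second integral in $\chi_k$ has a smooth kernel with bounded derivatives. In $\int\varphi k\,dx_*$, differentiate with $x_*-x$ fixed. In the term containing the sign, write $x=z(s)+rN(s)$ and $x_*=z(s+\sigma)+(r+\eta)N(s+\sigma)$. The sign becomes $\operatorname{sgn}\eta$, and we differentiate in $(s,r,t)$ with $(\sigma,\eta)$ fixed. In both cases every derivative of the integrand is $O(|x-x_*|^{-1-\alpha})$, which is locally integrable. One derivative of $K_\Gamma$ uses three derivatives of $\Gamma$. ∎

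**Proposition 4.4.** *If the trace of a test function $\Gamma$ satisfies $\gamma_t=\mathcal L\gamma_s$, then*
$$
\Big|\int\Gamma w\,dx\,\Big|_0^t-\int_0^tE_{K_\Gamma}\,dt'\Big|\le C\|\Gamma\|_\sharp\int_0^tM\,dt'.
$$

*Proof.* Subtracting (4.1) for $\theta$ and for $\mathbf 1_A$, and using (4.3), we get
$$
\int\Gamma w\,dx\,\Big|_0^t=\int_0^t\Big(\int(\Gamma_t-\chi_{K_\Gamma})w\,dx+E_{K_\Gamma}-H_{(1-\varphi)K_\Gamma}(w)\Big)dt'.
$$
By Lemmas 3.3 and 4.3, $\Gamma_t-\chi_{K_\Gamma}$ vanishes on $\partial A$, so it is bounded by $C\|\Gamma\|_\sharp|d|$. The last term has a bounded kernel, so by (4.2) it is at most $C\|\Gamma\|_\sharp M$. ∎

**Theorem 4.5 (Stability of a sharp front).** *Every admissible solution satisfies*
$$
(E_K+M)(t)\le C\,(E_K+M)(0),\qquad 0\le t\le t_0 .
$$
*In particular, $\mathbf 1_{A(t)}$ is the only admissible solution with initial data $\mathbf 1_{A(0)}$.*

*Proof.* Proposition 4.4 applies to $\Gamma=d$, whose trace is zero. It also applies to $\Gamma=\chi_K$, whose trace is $\Psi$, by Lemma 3.3. With (4.2), these two choices give
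$$
|M(t)-M(0)|+\Big|\int\chi_Kw\,dx\,\Big|_0^t\Big|\le C\int_0^t(E_K+M)\,dt'.
$$
The energy of $\mathbf 1_A$ is constant, and that of $\theta$ is at least its initial value. So (4.3) with $k=K$ yields
$$
E_K(t)-E_K(0)\le\int\chi_Kw\,dx\,\Big|_0^t+C\big(M(t)+M(0)\big).
$$
Gronwall's inequality completes the proof. ∎

### 4.2. The spine

We define the *spine* of an admissible solution by
$$
S=z+\varrho N,\qquad\varrho(s,t)=\int_{-r_0}^{r_0}(\mathbf 1_A-\theta)(z+rN)\,dr .
$$
When $\theta$ is an ASF and $z$ is compatible, this is the spine of [14, Definition 7.1]. Since $dx=L(1-\kappa r)\,ds\,dr$ and $|w|\le1$,
$$
\int\Gamma w\,dx=-\int_{\mathbb T}\gamma L\varrho\,ds+O(\|\Gamma\|_{C^1}M),\qquad\|\varrho\|_{L^2}^2\le CM.\tag{4.4}
$$

Given $t$ and a smooth function $\gamma(\cdot,t)$, solve $\gamma_t=\mathcal L\gamma_s$ and set $\Gamma=\zeta\gamma$ in tubular coordinates. Lemma 3.2 gives $\|\Gamma\|_\sharp\le C\|\gamma(t)\|_{H^4}$. Hence Proposition 4.4 and (4.4) imply
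$$
\int_{\mathbb T}\gamma L\varrho\,ds\,\Big|_0^t=-\int_0^tE_{K_\Gamma}\,dt'+O\big(\|\gamma(t)\|_{H^4}\sup M\big).\tag{4.5}
$$

**Theorem 4.6.** *Let $0<\delta\le r_0$, and let $\theta$ be an admissible solution. Suppose that at $t=0$ we have $\theta=\mathbf 1_A$ wherever $|d|>\delta$, and $\|\varrho\|_{L^1}\le\delta^{2-\alpha}$. Then for all $t\in[0,t_0]$ and all test functions $\Gamma$,*
$$
\|\varrho(t)\|_{H^{-4}}\le C\delta^{2-\alpha},\qquad\Big|\int\Gamma\,(\theta-\mathbf 1_A)(t)\,dx\Big|\le C\delta^{2-\alpha}\|\Gamma(t)\|_{C^4},
$$
$$
\|\varrho(t)\|_{L^2}+\|(\theta-\mathbf 1_A)(t)\|_{L^1}\le C\delta^{1-\alpha/2}.
$$
*The constant $C$ depends only on $z$ and $\alpha$.*

*Proof.* Clearly $M(0)\le C\delta^2$. At $t=0$, suppose that $\omega\theta(1-\theta_*)\ne0$. Then $d\ge-\delta$, $d_*\le\delta$ and $|x-x_*|<r_0$, so $\zeta=\zeta_*=1$. This forces
$$
-\delta\le d\le d_*\le\delta.\tag{4.6}
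$$
Integrating first in the tangential variables,
$$
E_K(0)\le C\int_{-\delta}^\delta\int_{-\delta}^\delta|r-r_*|^{-\alpha}\,dr\,dr_*\le C\delta^{2-\alpha}.
$$
By Theorem 4.5, $E_K+M\le C\delta^{2-\alpha}$ on $[0,t_0]$. The $H^{-4}$ bound now follows from (4.5) and (4.2). The other bounds follow from (4.4) and (4.2). ∎

**Remark 4.7.** Sections 3 and 4 also apply to SQG. For $\alpha=0$ the multiplier in Lemma 3.2 is logarithmic, and $E_K(0)\le C\delta^2|\log\delta|$ for small $\delta$. So Theorem 4.5 holds unchanged, and Theorem 4.6 holds with $\delta^2|\log\delta|$ in place of $\delta^{2-\alpha}$.

## 5. Approximate almost-sharp fronts

Fix $m\in C_c^\infty(-1,1)$ with $m\ge0$, $\int m=1$ and $\int\lambda m\,d\lambda=0$. The profile of the front will be $F(\lambda)=\int_{-\infty}^\lambda m$. Constants may now depend on $m$. We write $\bar g=\int g\,m\,d\lambda$.

### 5.1. Area-preserving coordinates

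Let $X(s,y,t)=z+rN$, where $y=L(r-\kappa r^2/2)$ is small. Then $X_y\cdot X_s^\perp=1$, and $X_y=N/L$ at $y=0$. Put
$$
h=\Psi+\int_0^yX_t\cdot X_y^\perp\,dy' .
$$
We claim that $h_s=X_t\cdot X_s^\perp$. At $y=0$ this is (3.2), and the $y$-derivatives of the two sides differ by $\partial_t(X_y\cdot X_s^\perp)=0$. Consequently, any moving graph $Z=X(s,\phi(s,t),t)$ satisfies
$$
Z_t\cdot Z_s^\perp=\phi_t+\partial_s[h(s,\phi,t)].\tag{5.1}
$$

A *layer* is a family $f(s,\lambda,t)$ on $\mathbb T\times[-2,2]\times[0,t_0]$ such that
$$
f=\mathcal O(1),\qquad f_\lambda=1+\mathcal O(\delta^\alpha).
$$
For small $\delta$ it defines nested curves $Y(\cdot,\lambda,t)=X(\cdot,\delta f,t)$, bounding regions $A_\lambda$. The pair $(s,\lambda)$ gives coordinates on the strip that they fill, with $dx=\delta f_\lambda\,ds\,d\lambda$. Let
$$
\theta^f=\int\mathbf 1_{A_\lambda}\,m\,d\lambda,\qquad\psi^f=K*\theta^f,\qquad u^f=\nabla^\perp\psi^f .
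$$
The function $\theta^f$ is smooth, and $\theta^f(Y)=F(\lambda)$.

### 5.2. The equation for a layer

Define
$$
\mathcal P(f)=\delta^{-1}\big[\psi^f(Y)-h(s,\delta f)\big],\qquad\mathcal R(f)=f_t-\partial_s\mathcal P(f),\qquad U=\nabla\psi^f(Y)\cdot X_y-h_y,
$$
where $X_y$ and $h_y$ are evaluated at $y=\delta f$. By (5.1), $(Y_t-u^f)\cdot Y_s^\perp=\delta\mathcal R(f)$. Also $(u^f-Y_t)\cdot X_y^\perp=U$. Therefore, in the coordinates $(s,\lambda)$,
$$
D_t:=\partial_t+u^f\cdot\nabla=\partial_t-U\partial_s-c\,\partial_\lambda,\qquad c=\mathcal R(f)/f_\lambda.\tag{5.2}
$$
In particular, $\theta^f$ solves (1.1) if $\mathcal R(f)=0$. Since $\partial_\lambda\mathcal P(f)=f_\lambda U$, we also have
$$
\partial_tf_\lambda-\partial_s(Uf_\lambda)=\partial_\lambda\mathcal R(f).\tag{5.3}
$$

Write $\mathcal I[a]=\iint K(Y-Y_*)\,a\,m_*\,ds_*\,d\lambda_*$. By (3.1),
$$
U=\mathcal I[1]+b,\qquad b=\mathcal I[X_y\cdot\partial_sY_*^\perp-1]-h_y,
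$$
and the derivative of $\mathcal P$ at $f$ in the direction $g$ is
$$
\mathcal A_fg=Ug-\mathcal I[g_*]=\mathcal I[g-g_*]+bg.\tag{5.4}
$$
Its leading part is described by the following operator in the variable $\lambda$:
$$
\mathcal Fg=U_0\,g-C_\alpha|\cdot|^{-\alpha}*(mg),\qquad U_0=C_\alpha|\cdot|^{-\alpha}*m>0 .
$$

**Lemma 5.1.** *Let $f$ be a layer and $g=\mathcal O(1)$. Then $b=\mathcal O(1)$, and*
$$
U=\delta^{-\alpha}L^{\alpha-1}U_0(\lambda)+\mathcal O(1),\qquad\mathcal A_fg=\delta^{-\alpha}L^{\alpha-1}\mathcal Fg+\mathcal O(1).
$$
*If $g$ does not depend on $\lambda$, then $\mathcal A_fg=\mathcal Lg+\mathcal O(\delta^{1-\alpha})$.*

*Proof.* We have $X_y\cdot\partial_sY_*^\perp=T\cdot T_*+\mathcal O(\delta)$ and $-h_y=z_t\cdot T/L+\mathcal O(\delta)$. Parts (ii) and (iii) of Lemma A.1 give
$$
b=\int K(z-z_*)(T\cdot T_*-1)\,ds_*+\frac{z_t\cdot T}L+\mathcal O(\delta^{1-\alpha}).
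$$
Now apply part (iii) to $a=1$ and $a=g-g_*$. For the last claim, apply part (ii) to $a=g-g_*$. ∎

**Lemma 5.2.** *For every $n$, $\mathcal F$ is an isomorphism of $\{g\in C^n[-2,2]:\bar g=0\}$.*

*Proof.* Multiplication by $U_0$ is invertible on $C^n[-2,2]$. The convolution term maps into $C^{n,1-\alpha}$, so it is compact. Thus $\mathcal F$ is Fredholm of index zero on $C^n[-2,2]$. If $\mathcal Fg=0$, then
$$
0=\int g\,\mathcal Fg\,m\,d\lambda=\frac{C_\alpha}2\iint|\lambda-\lambda_*|^{-\alpha}(g-g_*)^2\,m\,m_*\,d\lambda\,d\lambda_* .
$$
So $g$ is constant where $m>0$, and the equation then makes it constant everywhere. Hence the kernel consists of the constants. The range has codimension one, and by symmetry it lies in $\{\bar g=0\}$. ∎

**Proposition 5.3.** *There is a layer $f$ such that $\mathcal R(f)$ is negligible and $\bar f(\cdot,0)=0$.*

*Proof.* Start with $f_0=\lambda$. The quantity $\delta\mathcal P(f_0)$ depends on $\delta$ only through $\delta f_0$, so its $\delta$-derivative is $\mathcal A_{f_0}f_0$. It tends to zero as $\delta\to0$. By Lemma 5.1, the singular part of $\mathcal A_{f_0}f_0$ is independent of $s$. Integrating in $\delta$ gives $\mathcal R(f_0)=\mathcal O(1)$.

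Let $\beta=\min(\alpha,1-\alpha)$. Suppose that $f_j$ is a layer with
$$
\int_{\mathbb T}f_j\,ds=\lambda,\qquad\bar f_j(\cdot,0)=0,\qquad R:=\mathcal R(f_j)=\mathcal O(\delta^{j\beta}).
$$
Then $R$ has mean zero in $s$. Using Lemmas 3.2 and 5.2, define $g_1(s,t)$ and $g_2(s,\lambda,t)$ by
$$
\partial_tg_1=\partial_s\mathcal Lg_1-\bar R,\quad g_1(\cdot,0)=0,\qquad\qquad g_2=\delta^\alpha L^{1-\alpha}\mathcal F^{-1}\partial_s^{-1}(R-\bar R),
$$
where $\partial_s^{-1}$ is the primitive with mean zero. Then $g_1=\mathcal O(\delta^{j\beta})$, $g_2=\mathcal O(\delta^{j\beta+\alpha})$ and $\bar g_2=0$. Both functions have mean zero in $s$.

With $g=g_1+g_2$, the families $f_j+\tau g$ are layers, uniformly in $\tau\in[0,1]$. Put $f_{j+1}=f_j+g$. By Lemma 5.1,
$$
\begin{aligned}
\mathcal R(f_{j+1})&=R+g_t-\partial_s\int_0^1\mathcal A_{f_j+\tau g}\,g\,d\tau\\
&=R+(\partial_t-\partial_s\mathcal L)g_1-\delta^{-\alpha}L^{\alpha-1}\partial_s\mathcal Fg_2+\mathcal O(\delta^{j\beta+1-\alpha}+\delta^{j\beta+\alpha}).
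\end{aligned}
$$
The first three terms cancel, which completes the induction.

Finally, fix $i$ with $i\beta>1$. Choose $\delta_j\downarrow0$ so that, for $j\ge i$ and $\delta\le\delta_j$,
$$
\|f_j-f_i\|_{C^j}\le\delta,\qquad\|\mathcal R(f_j)\|_{C^j}\le\delta^{(j-1)\beta}.
$$
Set $f=f_j$ for $\delta_{j+1}<\delta\le\delta_j$. ∎

## 6. Existence of almost-sharp fronts

We use [4, Theorem 1.1]: for data in $H^n(\mathbb R^2)$ with $n\ge4$, equation (1.1) has a unique solution in $C([0,t_1];H^n)$, where $t_1>0$ depends only on the $H^n$ norm of the data.

**Theorem 6.1.** *Let $f$ be the layer of Proposition 5.3. For each $n\ge5$ and all sufficiently small $\delta$, the solution $\theta$ of (1.1) with $\theta(0)=\theta^f(0)$ exists in $C([0,t_0];H^n)$. The difference $\theta-\theta^f$ is negligible. Moreover,*
$$
0\le\theta\le1,\qquad|\nabla\theta|\le C/\delta,\qquad\theta=\mathbf 1_A\ \text{ wherever }|d|>C\delta .
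$$
*Thus $\theta$ is an ASF on $[0,t_0]$ in the sense of [14, Definition 4.1], and $z$ is a compatible curve.*

*Proof.* Put $\vartheta=\theta-\theta^f$ and $v=\nabla^\perp K*\vartheta$, so that $\|v\|_{H^j}\le C\|\vartheta\|_{H^{j+\alpha}}$. By (5.2),
$$
D_t\vartheta+v\cdot\nabla\theta=c\,m,\qquad\vartheta(0)=0.\tag{6.1}
$$
Let $\mathcal X(t)=\sup_{t'\le t}\|\vartheta(t')\|_{H^n}$. We work on the largest interval on which $\mathcal X\le\delta^p$, with $p\ge2$ to be chosen.

Below, $C_\delta$ denotes a quantity at most $\delta^{-a}$ for small $\delta$, with $a$ **independent of $p$**. The symbol $\varepsilon_\delta$ denotes a quantity that is $O(\delta^j)$ for every $j$. Any fixed number of derivatives of $\theta^f$, $u^f$ and the coordinates $(s,\lambda)$ is bounded by $C_\delta$.

**Control on the support.** Along a trajectory of $u=u^f+v$ in the strip,
$$
\dot\lambda=-c+v\cdot\nabla\lambda=O(\delta^{p-1}).
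$$
So no trajectory travels between $|\lambda|=1$ and $|\lambda|=3/2$. Since $\theta$ is transported, $\vartheta$ is supported in $\{|\lambda|\le3/2\}$.

**Control on the $L^2$ norm.** Let $\mu=f_\lambda\,\vartheta(Y)$, and define
$$
\mathcal K\mu=\iint K(Y-Y_*)\,\mu_*\,ds_*\,d\lambda_*=\delta^{-1}(K*\vartheta)(Y).
$$
Since $\nabla\lambda=Y_s^\perp/(\delta f_\lambda)$, we have $f_\lambda\,v\cdot\nabla\theta^f=m\,\partial_s\mathcal K\mu$. Equations (5.2), (5.3) and (6.1) then give, with $\mathcal R=\mathcal R(f)$,
$$
\mu_t-\partial_s(U\mu)+m\,\partial_s\mathcal K\mu=q,\qquad q=m\mathcal R+\partial_\lambda(\mathcal R\vartheta)-f_\lambda\,v\cdot\nabla\vartheta .
$$
In the norm $\|\cdot\|$ of $L^2(ds\,d\lambda)$, we have $\|q\|+\|q_s\|\le C_\delta(\mathcal X^2+\varepsilon_\delta)$.

Define $\mu_1$ and $g$, with zero initial data, by the transport equations
$$
\partial_t\mu_1-\partial_s(U\mu_1)=q,\qquad g_t-\partial_s(Ug)=-\partial_s\mathcal K\mu .
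$$
By uniqueness, $\mu=\mu_1+mg$. Hence, by (5.4),
$$
g_t=\partial_s\mathcal Ag+q_1,\qquad\mathcal A=\mathcal A_f,\quad q_1=-\partial_s\mathcal K\mu_1 .
$$
By Lemma 5.1, $U_s$ and $U_{ss}$ are bounded uniformly in $\delta$. So the standard transport estimate gives $\|\mu_1\|+\|\partial_s\mu_1\|\le C_\delta(\mathcal X^2+\varepsilon_\delta)$. By Lemma A.1(i) and Schur's test, $\mathcal K$ and $[\partial_s,\mathcal K]$ have norm $O(\delta^{-\alpha})$. Therefore $\|q_1\|\le C_\delta(\mathcal X^2+\varepsilon_\delta)$.

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(m\,ds\,d\lambda)$. In this space $\mathcal A$ is symmetric, with norm $O(\delta^{-\alpha})$. Choose a constant $C_0\ge1+\sup|b|$, and set
$$
\mathcal E=\langle\mathcal Ag,g\rangle+C_0\langle g,g\rangle=\frac12\int K(Y-Y_*)(g-g_*)^2\,m\,m_*+\langle(b+C_0)g,g\rangle,
$$
where the integral is over $(s,\lambda,s_*,\lambda_*)$. Since $\langle\mathcal Ag,\partial_s\mathcal Ag\rangle=0$,
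$$
\frac{d\mathcal E}{dt}=\langle\mathcal A_tg,g\rangle+C_0\langle[\partial_s,\mathcal A]g,g\rangle+2\langle(\mathcal A+C_0)g,q_1\rangle .
$$
The operators $\mathcal A_t$ and $[\partial_s,\mathcal A]$ have the same form (5.4) as $\mathcal A$. The pair $(K,b)$ is replaced by $(\partial_tK,b_t)$ and by $((\partial_s+\partial_{s_*})K,b_s)$, respectively. By Lemma A.1(i), their quadratic forms are bounded by $C\mathcal E$, **with $C$ independent of $\delta$**. Thus
$$
\mathcal E'\le C\mathcal E+C_\delta\|q_1\|\,\mathcal E^{1/2}.
$$
Since $\|mg\|^2\le C\mathcal E$, Gronwall's inequality gives
$$
\|\vartheta\|_{L^2}\le C_\delta(\mathcal X^2+\varepsilon_\delta).\tag{6.2}
$$

**Control on the highest derivatives.** Consider the vector fields $Z_1=\partial_s$ and $Z_2=\delta\partial_\lambda$ on the strip. We cut them off near $|\lambda|=2$, away from the support of $\vartheta$. On that support,
$$
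[D_t,Z_1]=U_sZ_1+\delta^{-1}c_sZ_2,\qquad[D_t,Z_2]=\delta U_\lambda Z_1+c_\lambda Z_2.\tag{6.3}
$$
All four coefficients are bounded uniformly in $\delta$, by Lemma 5.1 and Proposition 5.3.

For $I\in\{1,2\}^n$, define
$$
W_I=\nabla^n\vartheta\,(Z_{i_1},\dots,Z_{i_n})=\sum_JZ_{IJ}\,\partial_J\vartheta,\qquad\mathcal N^2=\sum_I\|W_I\|_{L^2(\mathbb R^2)}^2 .
$$
Here $\partial_J$, $J\in\{1,2\}^n$, are the Cartesian derivatives of order $n$. On the support of $\vartheta$ the matrix $(Z_{IJ})$ has inverse bounded by $C_\delta$, so
$$
\|\vartheta\|_{H^n}\le C_\delta(\mathcal N+\|\vartheta\|_{L^2}).\tag{6.4}
$$
As a vector field, $[D_t,Z_i]=D_tZ_i-(Z_i\cdot\nabla)u^f$. Hence
$$
D_tW_I=\sum_JZ_{IJ}\,\partial_JD_t\vartheta+\sum_{k=1}^n\nabla^n\vartheta\,(Z_{i_1},\dots,[D_t,Z_{i_k}],\dots,Z_{i_n})+\text{remainder},
$$
where the remainder has $L^2$ norm at most $C_\delta\|\vartheta\|_{H^{n-1}}$. By (6.3), the second sum has norm at most $C\mathcal N$. In the first sum we insert (6.1) and expand:
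$$
\partial_J(v\cdot\nabla\theta)=v\cdot\nabla\partial_J\vartheta+\partial_Jv\cdot\nabla\theta+R_J,\qquad\|R_J\|_{L^2}\le C_\delta\|\vartheta\|_{H^{n-1+\alpha}}+C\mathcal X^2 .
$$
The bound on $R_J$ uses $n\ge5$ and the Sobolev embedding.

We now multiply by $W_I$, sum and integrate. The two terms with more than $n$ derivatives are justified by mollification and Friedrichs' commutator lemma. Since $\nabla\cdot v=0$, the term $v\cdot\nabla\partial_J\vartheta$ contributes at most $C_\delta\|\vartheta\|_{H^n}^3$. The term $\partial_Jv\cdot\nabla\theta$ contributes, up to sign,
$$
\sum_{J,J'}\int\partial_J\vartheta\;a_{JJ'}\cdot(\nabla^\perp K*\partial_{J'}\vartheta)\,dx,\qquad a_{JJ'}=\sum_IZ_{IJ}Z_{IJ'}\nabla\theta .
$$
Here $a_{JJ'}=a_{J'J}$ and $\|a_{JJ'}\|_{C^1}\le C_\delta$.

For $0<\rho<1$, split $K=K_{\rm near}+K_{\rm far}$ with $K_{\rm near}=\varphi(\cdot/\rho)K$. Since $\|\nabla^2K_{\rm far}\|_{L^1}\le C\rho^{-2}$, the far part is at most $C_\delta\rho^{-2}\|\vartheta\|_{H^n}\|\vartheta\|_{H^{n-1}}$. Since $\nabla^\perp K_{\rm near}$ is odd, the near part equals
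$$
\frac12\sum_{J,J'}\iint\nabla^\perp K_{\rm near}(x-x_*)\cdot\big(a_{JJ'}(x)-a_{JJ'}(x_*)\big)\,\partial_J\vartheta(x)\,\partial_{J'}\vartheta(x_*)\,dx\,dx_* .
$$
This is at most $C_\delta\rho^{1-\alpha}\|\vartheta\|_{H^n}^2$. Altogether,
$$
\frac{d\mathcal N^2}{dt}\le C\mathcal N^2+C_\delta\|\vartheta\|_{H^n}\Big(\rho^{1-\alpha}\|\vartheta\|_{H^n}+\rho^{-2}\|\vartheta\|_{H^{n-1+\alpha}}+\mathcal X^2+\varepsilon_\delta\Big).
$$
For $0<\eta<1$, interpolation gives
$$
\|\vartheta\|_{H^{n-1+\alpha}}\le\eta\|\vartheta\|_{H^n}+C\eta^{-n/(1-\alpha)}\|\vartheta\|_{L^2}.
$$
Choose first $\rho$, and then $\eta$, to be sufficiently high powers of $\delta$. By (6.4), Young's inequality and (6.2),
$$
\frac{d\mathcal N^2}{dt}\le C\mathcal N^2+C_\delta(\mathcal X^2+\varepsilon_\delta)^2 .
$$

**Closing the estimate.** Gronwall's inequality, (6.2) and (6.4) give $\mathcal X\le\delta^{-a}(\mathcal X^2+\varepsilon_\delta)$, with $a\ge0$ independent of $p$. Take $p=a+2$. For small $\delta$ we obtain
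$$
\mathcal X\le2\delta^{-a}\varepsilon_\delta<\delta^p .
$$
By continuity and the local existence theorem, the solution and this bound extend to $[0,t_0]$.

Since $n$ is arbitrary and the solution is unique, all spatial derivatives of $\vartheta$ are $O(\delta^j)$ for every $j$. By (6.1), so are its time derivatives. The remaining claims follow from transport, the control on the support, and $|\nabla\theta^f|\le C/\delta$. ∎

## 7. The equation of the spine

We can now identify the error term in [14, Theorem 7.3] for these solutions. Set
$$
c_m=\frac{C_\alpha}{2(2-\alpha)}\iint|\lambda-\lambda_*|^{2-\alpha}\,m\,m_*\,d\lambda\,d\lambda_*>0,
$$
and let $G$ be the smooth solution of
$$
G_t=\partial_s\mathcal LG+c_mL^{\alpha-2}\kappa_s,\qquad G(\cdot,0)=0.\tag{7.1}
$$

**Theorem 7.1.** *Let $S$ be the spine of the ASF of Theorem 6.1, and let $N_S$ be its inward unit normal. For every $\varepsilon>0$, on $\mathbb T\times[0,t_0]$,*
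$$
S=z+\delta^{2-\alpha}\,\frac GL\,N+\mathcal O(\delta^{2-\varepsilon}),\tag{7.2}
$$
$$
S_t\cdot N_S=-\int_{\mathbb T}K(S-S_*)(\partial_sS_*-\partial_sS)\,ds_*\cdot N_S+c_m\Big(\frac\delta L\Big)^{2-\alpha}\frac{\kappa_s}L+\mathcal O(\delta^{2-\varepsilon}).\tag{7.3}
$$

*Proof.* We may assume $\varepsilon<\alpha$. By Theorem 6.1, $\theta$ is admissible and $M=O(\delta^2)$. The curve $Y(\cdot,\lambda)$ has normal coordinate $r=\delta f/L+\mathcal O(\delta^2)$. Hence
$$
L\varrho=\delta\bar f+\mathcal O(\delta^2).\tag{7.4}
$$
In particular, $\varrho=\mathcal O(\delta)$ and $\varrho(\cdot,0)=\mathcal O(\delta^2)$.

**The leading term of $E_{K_\Gamma}$.** We claim that
$$
E_{K_\Gamma}=-c_m\Big(\frac\delta L\Big)^{2-\alpha}\int_{\mathbb T}\gamma\,\kappa_s\,ds+O(\delta^2\|\Gamma\|_{C^3}).\tag{7.5}
$$
As in (4.6), the integral defining $E_{K_\Gamma}$ is confined to points
$$
x=z(s)+rN(s),\qquad x_*=z(s+\sigma)+r_*N(s+\sigma),\qquad-C\delta\le r<r_*\le C\delta,
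$$
and there $\omega=\varphi$. Since $f=\lambda+\bar f+\mathcal O(\delta^\alpha)$,
$$
\theta(x)=F\big(Lr/\delta-\bar f(s)\big)+O(\delta^\alpha),\qquad\theta(x_*)=F\big(Lr_*/\delta-\bar f(s)\big)+O(\delta^\alpha+|\sigma|).
$$
Put $\eta=r_*-r$, $\mathbf p=L\sigma T+\eta N$ and $\xi=\nabla^\perp\Gamma$. Then $x_*-x=\mathbf p+O(\sigma^2+\delta|\sigma|)$, and so
$$
K_\Gamma=\nabla K(\mathbf p)\cdot(\mathbf p\cdot\nabla)\xi(z)+O\big((|\sigma|+\delta)|\mathbf p|^{-1-\alpha}\|\Gamma\|_{C^3}\big).
$$
The Jacobian is $L^2+O(\delta)$, and $\varphi=1+O(|\sigma|+\delta)$. The total contribution of these errors is $O(\delta^2\|\Gamma\|_{C^3})$, because
$$
\iint\!\!\int(|\sigma|+\delta^\alpha)|\mathbf p|^{-1-\alpha}\,d\sigma\,dr\,dr_*\le C\delta^2 .
$$
Extending the $\sigma$-integral to $\mathbb R$ produces an error of the same size.

Write $\varsigma=L\sigma$ and $e=T\cdot(T\cdot\nabla)\xi(z)$. Since $\nabla\cdot\xi=0$, the part of the main term that is even in $\varsigma$ is $e\,(\varsigma\partial_\varsigma-\eta\partial_\eta)K(\mathbf p)$. From $\int_{\mathbb R}K(\mathbf p)\,d\varsigma=C_\alpha\eta^{-\alpha}$, its integral in $\varsigma$ is $-(1-\alpha)C_\alpha\,e\,\eta^{-\alpha}$.

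Now substitute $r=\delta(\lambda+\bar f(s))/L$, and similarly for $r_*$. Writing $F$ and $1-F$ as integrals of $m$ gives
$$
(1-\alpha)C_\alpha\iint_{\lambda<\lambda_*}\frac{F(\lambda)(1-F(\lambda_*))}{(\lambda_*-\lambda)^\alpha}\,d\lambda\,d\lambda_*=c_m .
$$
So the main term is $-c_m(\delta/L)^{2-\alpha}\int eL\,ds$. Finally, $LN\cdot\xi(z)=\gamma_s$, and therefore
$$
\int eL\,ds=\int T\cdot\partial_s[\xi(z)]\,ds=-\int\kappa\gamma_s\,ds=\int\gamma\kappa_s\,ds .
$$
This proves (7.5).

**Position of the spine.** If $\gamma_t=\mathcal L\gamma_s$, then (7.1) and the symmetry of $\mathcal L$ give
$$
\frac d{dt}\int\gamma G\,ds=c_mL^{\alpha-2}\int\gamma\kappa_s\,ds .
$$
Comparing this with (4.5) and (7.5), we find
$$
\sup_t\|L\varrho-\delta^{2-\alpha}G\|_{H^{-4}}\le C\delta^2 .
$$
By (7.4), the same function is $\mathcal O(\delta)$. Interpolating against derivatives of sufficiently high order, first in $s$ and then in $t$, shows that it is $\mathcal O(\delta^{2-\varepsilon})$. This is (7.2).

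**Velocity of the spine.** Write $S=X(s,\phi,t)$. Since $4-2\alpha>2$, (7.2) gives $\phi=\delta^{2-\alpha}G+\mathcal O(\delta^{2-\varepsilon})$. Let $B$ be the region bounded by $S$, and set
$$
\mathcal G(\phi)=(K*\mathbf 1_B)(S)-h(s,\phi),
$$
so that $\mathcal G(0)=0$. With $Z=X(s,\tau\phi,t)$, formula (3.1) gives
$$
\frac d{d\tau}\mathcal G(\tau\phi)=\int K(Z-Z_*)\big(\phi\,X_y\cdot\partial_sZ_*^\perp-\phi_*\big)\,ds_*-h_y\phi .
$$
The bracket vanishes at $s_*=s$, and at $\tau=0$ the right side equals $\mathcal L\phi$. Differentiating with $s_*-s$ fixed, we obtain $\mathcal G(\phi)=\mathcal L\phi+\mathcal O(\delta^{4-2\alpha})$. By (5.1) and (7.1),
$$
S_t\cdot S_s^\perp-\partial_s\big[(K*\mathbf 1_B)(S)\big]=\phi_t-\partial_s\mathcal G(\phi)=c_m(\delta/L)^{2-\alpha}\kappa_s+\mathcal O(\delta^{2-\varepsilon}).
$$
Dividing by $|S_s|=L+\mathcal O(\delta^{2-\alpha})$ and using (3.1) gives (7.3). ∎

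**Corollary 7.2 (Optimality).** *Suppose that $z(\cdot,0)$ is not a circle. Then the error $O(\delta^{2-\alpha})$ cannot be replaced by $o(\delta^{2-\alpha})$, either in [14, Theorem 7.3] or in the first two estimates of Theorem 4.6.*

*Proof.* We have $\kappa_s(\cdot,0)\not\equiv0$. So the correction in (7.3) has a non-zero integral against some fixed test function. Also $G(\cdot,t)=t\,c_mL(0)^{\alpha-2}\kappa_s(\cdot,0)+O(t^2)$, which is not identically zero for small $t>0$. The solutions of Theorem 6.1 satisfy the hypotheses of Theorem 4.6 with $C\delta$ in place of $\delta$. The claim follows from (7.2) and (4.4). ∎

## Appendix A. Asymptotics for an integral over a layer

**Lemma A.1.** *Let $f$ be a layer, and let $a(s,\lambda,s_*,\lambda_*,t)=\mathcal O(1)$.*

*(i) The distance $|Y-Y_*|$ is comparable to $|s-s_*|+\delta|\lambda-\lambda_*|$, and*
$$
|\partial_tK(Y-Y_*)|+|(\partial_s+\partial_{s_*})K(Y-Y_*)|\le CK(Y-Y_*),\qquad\iint K(Y-Y_*)\,ds_*\,d\lambda_*\le C\delta^{-\alpha}.
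$$

*(ii) If $a=0$ when $s_*=s$, then*
$$
\mathcal I[a]=\iint K(z-z_*)\,a\,m_*\,ds_*\,d\lambda_*+\mathcal O(\delta^{1-\alpha}).
$$

*(iii) In general,*
$$
\mathcal I[a]=C_\alpha L^{\alpha-1}\delta^{-\alpha}\int|\lambda-\lambda_*|^{-\alpha}\,a|_{s_*=s}\,m_*\,d\lambda_*+\mathcal O(1).
$$

*Proof.* Put $s_*=s+\sigma$ with $|\sigma|\le1/2$, and $\lambda_*=\lambda+\nu$. We differentiate in $(s,\lambda,t)$ with $(\sigma,\nu)$ fixed. No boundary terms arise in $\mathcal I$, because $m$ is supported in $(-1,1)$. Every error bound below also holds for all such derivatives.

Let $\mathbf p=L\sigma T+\delta\nu N/L$. From $Y=z+\mathcal O(\delta)$ and $Y_\lambda=\delta N/L+\mathcal O(\delta^{1+\alpha})$, we get
$$
Y_*-Y=z_*-z+\delta\nu N/L+O(\delta|\sigma|+\delta^{1+\alpha}|\nu|)=\mathbf p+O\big((|\sigma|+\delta^\alpha)|\mathbf p|\big).\tag{A.1}
$$
Hence $|Y_*-Y|$ is comparable to $|\mathbf p|$ for small $\sigma$. For the remaining $\sigma$ this holds because $z$ is simple. All derivatives of $Y_*-Y$ are $O(|\mathbf p|)$, so all derivatives of $K(Y_*-Y)$ are $O(|\mathbf p|^{-1-\alpha})$. Moreover,
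$$
\int_{\mathbb R}|\mathbf p|^{-1-\alpha}\,d\sigma=C_\alpha L^{\alpha-1}(\delta|\nu|)^{-\alpha}.\tag{A.2}
$$
This proves (i).

For (ii), we have $a=O(|\sigma|)$ and
$$
K(Y_*-Y)-K(z_*-z)=O\big(|\sigma|^{-1-\alpha}\min(1,\delta/|\sigma|)\big).
$$
For $|\sigma|\le C\delta$ this follows by bounding the two terms separately. For larger $\sigma$ it follows from (A.1) and the mean value theorem. It remains to note that $\int|\sigma|^{-\alpha}\min(1,\delta/|\sigma|)\,d\sigma\le C\delta^{1-\alpha}$.

For (iii), (A.1) gives
$$
K(Y_*-Y)\,a=|\mathbf p|^{-1-\alpha}\,a|_{s_*=s}+O\big((|\sigma|+\delta^\alpha)|\mathbf p|^{-1-\alpha}\big).
$$
The integral of the error in $\sigma$ is $O(1+|\nu|^{-\alpha})$, which is integrable in $\nu$. In the main term, extending the $\sigma$-integral to $\mathbb R$ costs $O(1)$. Then (A.2) gives the result. ∎
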